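# Boundary limits of ratios of harmonic functions for jump processes: an exact criterion and Hölder rates in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juszczyszyn and Kwaśnicki proved that ratios of positive harmonic functions of certain Feller processes in duality have limits at the boundary points of any open set. We prove a quantitative version for arbitrary Hunt processes: a scale-invariant boundary Harnack inequality and a Hölder jump kernel give a Hölder rate of convergence, with no further dependence on the set. For a large class of processes we give conditions on the jump kernel that are necessary and sufficient for the existence of limits, for uniform convergence, and for a Hölder rate. For the fractional Laplacian of order $\alpha$ we show that the best domain-independent exponent is comparable to $2-\alpha$.

## 1. Introduction

### 1.1. Setting

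Let $X$ be a Hunt process on a locally compact separable metric space $(\mathfrak X,\varrho)$, with Lévy system $(J(x,dy),H_t)$. All functions are universally measurable and vanish at the cemetery. For open $U$ let $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and
$$
P_U\psi(x)=\mathbf E_x[\psi(X_{\tau_U});\tau_U<\infty],\quad G_U\psi(x)=\mathbf E_x\int_0^{\tau_U}\psi(X_t)\,dH_t,\quad J\psi(x)=\int\psi(y)J(x,dy).
$$
The Lévy system gives the Ikeda–Watanabe formula
$$
P_U\psi=G_UJ\psi\ \text{ on }U,\qquad\text{if }\psi\ge0\text{ vanishes on }\overline U. \tag{1}
$$
A set $N$ is *null* if $G_{\mathfrak X}\mathbf 1_N\equiv0$. Unless a measure is specified, "a.e." refers to these sets.

Fix $o\in\mathfrak X$ and an open set $D$ with $o\in\overline D$. Write $B_r=B(o,r)$ and $D_r=D\cap B_r$. Let $\mathcal H(D,R)$ be the class of functions $f:\mathfrak X\to[0,\infty)$ that vanish on $B_R\setminus D$ and are regular harmonic in $D_R$, meaning $f=P_{D_R}f$. Let $\mathcal H_+(D,R)$ consist of those that are positive on $D_R$. By the strong Markov property, $\mathcal H(D,R)\subset\mathcal H(D,r)$ for $r<R$.

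We use three quantities, each possibly infinite.

* The *boundary Harnack constant* $K_D(r)$ is the least $K\ge1$ such that $f(x)g(y)\le Kf(y)g(x)$ for all $f,g\in\mathcal H(D,4r)$ and $x,y\in D_r$.
* The *oscillation of ratios* is
$$
\Omega_D(r,R)=\sup\Big\{\frac{f(x)g(y)}{f(y)g(x)}-1:\ f,g\in\mathcal H_+(D,R),\ x,y\in D_r\Big\}.
$$
* The *oscillation of the kernel* $\omega_D(r,s)$, for $r<s$, is the least $\omega\ge0$ such that, for some null set $N$,
$$
J(x,A)J(y,A')\le(1+\omega)J(x,A')J(y,A)\quad\text{for }x,y\in D_r\setminus N\text{ and Borel }A,A'\subset B_s^c. \tag{2}
$$

By monotone convergence, (2) extends from indicators to non-negative functions vanishing on $B_s$.

### 1.2. Previous results

**Limits in arbitrary open sets.** Bogdan, Kulczycki and Kwaśnicki [3] proved that boundary limits of $f/g$ exist for isotropic stable processes. Juszczyszyn and Kwaśnicki [8, Theorem 3.1] extended this to processes with $J(x,dy)=\nu(x,y)m(dy)$, under the following hypotheses.

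* (i) The assumptions of Bogdan, Kumagai and Kwaśnicki [4] hold. They include duality, the Feller and strong Feller properties, Hunt's hypothesis and Green function bounds.
* (ii) For each $s>0$, $\nu(x,y)/\nu(o,y)\to1$ as $x\to o$, uniformly in $y\notin B_s$, and likewise for the dual kernel.
* (iii), (iv) The kernel satisfies a scale-invariant comparability condition, and its tails are doubling.
* (v) The boundary Harnack constant of [4] is bounded over all small scales.

The convergence in [8] is uniform in $D,f,g$, but no rate is given. Kim, Song and Vondraček [9, 10] independently obtained closely related results, also under duality. At so-called accessible points these papers need no continuity of the kernel. At other points they assume a condition of type (ii).

**The boundary Harnack inequality.** Cao and Chen [5] proved $K_D(r)\le K$ at boundary points of all open sets, without duality and for merely measurable kernels. Their theorem gives comparability, not limits.

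**Rates.** Hölder continuity of $f/g$ in Lipschitz domains is due to Bogdan [1] for the fractional Laplacian, and to Ros-Oton and Serra [11] for non-divergence operators with measurable kernels. The exponents there depend on the domain. De Silva and Savin [7, §3.3] proved a Hölder estimate for second-order equations in domains with an arbitrary flat slit. Through harmonic extension, this covers $(-\Delta)^{1/2}$ in arbitrary open sets. That route requires a local extension problem.

### 1.3. New results

We replace (ii) by a weak continuity condition.

**(W)** For all $0\le\psi\le\chi$ vanishing near $o$ there is a number $p$ with the following property. For every $\eta>0$ there is $r>0$ such that $|J\psi-pJ\chi|\le\eta J\chi$ a.e. on $D_r\cap\{J\chi<\infty\}$.

Condition (ii) implies that $\omega_D(r,s)\to0$ as $r\to0$, for each $s$. This in turn implies (W), since (2) bounds the oscillation of $J\psi/J\chi$ by $\omega$.

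**Theorem 1.** *Let $X$ be any Hunt process. Let $K\ge1$ and $\sigma=1-\frac1{6K}$.*

**(a)** *Suppose that $o\in\partial D$, $\liminf_{r\to0}K_D(r)<\infty$, and (W) holds. Then $f/g$ has a finite positive limit at $o$ along $D$, for all $f,g\in\mathcal H_+(D,R)$.*

**(b)** *Suppose that radii $R=r_0>r_1>\cdots$ satisfy $4r_{n+1}<r_n$, $K_D(r_{n+1})\le K$ and $\omega_D(4r_{n+1},r_n)\le\sigma^n/(18K)$. Then $\Omega_D(r_n,R)\le4K\sigma^n$ for $n\ge1$.*

**(c)** *Suppose that $K_D(r)\le K$ and $\omega_D(r,s)\le L(r/s)^\beta$ whenever $4r\le s\le R$, where $L\ge1$ and $0<\beta\le1$. Then*
$$
\Omega_D(r,R)\le5K(r/R)^\gamma,\qquad0<r\le R/4,
$$
*where $\gamma\in(0,\beta]$ depends only on $K,L,\beta$.*

Part (a) contains the existence statement of [8, Theorem 3.1]. Their formula for the limit is recovered, with a rate, in Remark 7.

If the hypotheses of (c) hold at every centre $o$ with the same constants, then $\log(f/g)$ is locally Hölder continuous up to the boundary. This applies to strictly stable processes with a positive Hölder spherical density, symmetric or not, whose boundary Harnack inequality is in [4, 8]. In the setting of [8], applying (c) to the dual process and two Green functions gives a Hölder rate of convergence to the Martin kernel.

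To state converses we use the following hypothesis.

**(S)** We have $H_t=t$. There are $C_0,R_0$ and an increasing function $\phi$ with $\phi(0+)=0$ such that, for $x\in\mathfrak X$ and $0<r\le2R_0$:

* (S1) $K_D(r)\le C_0$ for every open $D$ with $o\in\partial D$;
* (S2) $C_0^{-1}\le\phi(r)J(x,B(x,r)^c)\le C_0$;
* (S3) $C_0^{-1}\phi(r)\le\mathbf E_x\tau_{B(x,r)}\le\sup_y\mathbf E_y\tau_{B(x,r)}\le C_0\phi(r)$;
* (S4) $J(y,A)\le C_0J(z,A)$ for $y,z\in B_{r/2}$ and $A\subset B_r^c$.

Hypothesis (S) holds, with $R_0$ small, under conditions (Jc), (Jt), (EP) of Cao and Chen when $\phi(0+)=0$. Indeed, (S1) is their main theorem, (S2) is (Jt), and (S4) follows from (Jc). The lower bound in (S3) follows from (EP), which states that $\mathbf P_x(\tau_{B(x,r)}<t)\le Ct/\phi(r)$. The upper bound follows from (1) with $\psi=\mathbf 1_{B(x,2r)^c}$, from (Jt), and from the doubling property of their $\phi$.

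Put $\omega=\omega_{\mathfrak X\setminus\{o\}}$ and $\Omega=\sup_D\Omega_D$, the supremum being over open $D$ with $o\in\partial D$.

**Theorem 2.** *Assume (S).*

**(a)** *The following are equivalent.*

1. *For every open $D$ with $o\in\partial D$, every $R>0$ and all $f,g\in\mathcal H_+(D,R)$, the ratio $f/g$ has a finite positive limit at $o$.*
2. *For every $s\le R_0$ and Borel $A\subset B_s^c$ there is a null set $N$ such that $J(x,A)/J(x,B_s^c)$ converges as $x\to o$, $x\notin N\cup\{o\}$.*

**(b)** *We have $\lim_{r\to0}\Omega(r,s)=0$ for every $s\le R_0$ if and only if the same holds for $\omega$.*

**(c)** *A bound $\Omega(r,s)\le C(r/s)^\gamma$ for $4r\le s\le R_0$ holds with some $C,\gamma>0$ if and only if $\omega$ satisfies a bound of this form.*

All three behaviours, Hölder convergence, non-uniform convergence and divergence, occur among the symmetric stable-like processes of Chen and Kumagai [6]. These processes satisfy (S) by [5].

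**Corollary 3.** *Let $X$ be the stable-like process on $\mathbb R^d$ with $J(x,dy)=a(x,y)|x-y|^{-d-\alpha}dy$. Here $0<\alpha<2$, and $a$ is symmetric, measurable and bounded between positive constants.*

**(a)** *If $|a(x,y)-a(x',y)|\le L\big(|x-x'|/\min(|x-y|,1)\big)^\beta$ for some $L$ and $\beta\in(0,1]$, then the ratios converge at a Hölder rate, uniformly over all open sets and boundary points.*

**(b)** *If $a(x,y)=k(y-x)$, then the limits exist at every boundary point of every open set, with no continuity assumption on $k$. For $k(z)=1+\mathbf 1_{\{|z|>1\}}$, condition (ii) fails and the convergence is not uniform in $D,f,g$.*

**(c)** *If $a(x,y)=1+\mathbf 1_{\{x_1y_1>0\}}$, then for some $D,f,g$ the limit at $0\in\partial D$ does not exist. So the uniform boundary Harnack inequality alone does not imply the existence of limits.*

**Theorem 4.** *Let $X$ be the isotropic $\alpha$-stable process in $\mathbb R^d$, $0<\alpha<2$. There are $c_d,C_d>0$, depending only on $d$, such that for every open $D$ and $o\in\overline D$,*
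$$
\Omega_D(r,R)\le\frac{C_d}{(2-\alpha)^2}\Big(\frac rR\Big)^{c_d(2-\alpha)},\qquad0<r\le R/4.
$$
*No bound $\Omega_D(r,R)\le C(r/R)^\gamma$ with $\gamma>\min(1,2-\alpha)$ holds for all $D$.*

In view of [7], the novelty claimed in Theorem 4 is the size of the exponent. It is optimal up to a dimensional factor. We do not determine the exact best exponent.

**Method.** We split harmonic functions into a near part and a far part, as in [1, 2, 3, 8]. The proofs in [3, 8] then distinguish cases according to which part dominates. We avoid this distinction. If $ag\le f\le bg$ near $o$, the far jump intensities of $f-ag$ and $bg-f$ have a non-negative sum. So one of them is non-negative up to a small error, and applying the boundary Harnack inequality to that one function already reduces the oscillation.

## 2. Proof of Theorem 1

Call $(f,g)$ a *normalised pair* if $f\in\mathcal H(D,R)$, $g\in\mathcal H_+(D,R)$, and $f\le g$ on all of $\mathfrak X$. For such a pair put $u=f/g$ on $\{g>0\}$ and
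$$
\delta(r)=\sup_{D_r}u-\inf_{D_r}u\le1,\qquad r\le R.
$$
Let $\delta^*(r)$ be the supremum of $\delta(r)$ over all normalised pairs. Then
$$
\Omega_D(r,R)\le4K_D(r)\,\delta^*(r),\qquad r\le R/4. \tag{3}
$$
To see this, take $f,g\in\mathcal H_+(D,R)$ and $x,y\in D_r$, and rescale so that $f(y)=g(y)$. Then $t=f(x)/g(x)\le K_D(r)$. The normalised pair $(f,f+g)$ gives $\frac{t-1}{2(t+1)}\le\delta^*(r)$, which implies (3).

Fix a normalised pair and radii $4r<s\le R$ with $K_D(r)\le K$. Set
$$
a=\inf_{D_s}u,\qquad b=\sup_{D_s}u,\qquad F=J(f\mathbf 1_{B_s^c}),\qquad\Gamma=J(g\mathbf 1_{B_s^c}).
$$

**Lemma 5.** *Suppose that for some $p\in\mathbb R$ and $\eta\ge0$,*
$$
|F-p\Gamma|\le\big(\eta+\tfrac12\operatorname{dist}(p,[a,b])\big)\Gamma\quad\text{a.e. on }D_{4r}\cap\{\Gamma<\infty\}. \tag{4}
$$
*Then $\delta(r)\le\big(1-\frac1{3K}\big)(\delta(s)+2\eta)$.*

*Proof.* Define a function $h$ and a number $T$ by
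$$
\begin{aligned}
h&=f-(a-2\eta)g,&T&=p-a+2\eta&&\text{if }p\ge a,\\
h&=(b+2\eta)g-f,&T&=b-p+2\eta&&\text{if }p<a.
\end{aligned}
$$
In both cases $0\le h\le(\delta(s)+2\eta)g$ on $B_s$, and $T\ge2\eta+\operatorname{dist}(p,[a,b])$. Also $J(h\mathbf 1_{B_s^c})-T\Gamma=\pm(F-p\Gamma)$. Hence (4) gives
$$
\tfrac12T\Gamma\le J(h\mathbf 1_{B_s^c})\le\tfrac32T\Gamma\quad\text{a.e. on }D_{4r}\cap\{\Gamma<\infty\}.
$$
Let $U=D_{4r}$. By (1), $G_U\Gamma\le g<\infty$ on $U$, so $G_U$ does not charge $\{\Gamma=\infty\}$. Applying $G_U$ and using (1), we get
$$
\tfrac12T\,P_U(g\mathbf 1_{B_s^c})\le P_U(h\mathbf 1_{B_s^c})\le\tfrac32T\,P_U(g\mathbf 1_{B_s^c})\quad\text{on }U.
$$
The function $w=P_U\big(h\mathbf 1_{B_s}+\frac12Tg\mathbf 1_{B_s^c}\big)$ is non-negative everywhere and belongs to $\mathcal H(D,4r)$. Since $h=P_Uh$, we have $w\le h\le3w$ on $U$. The boundary Harnack inequality for $w$ and $g$ now gives $\sup_{D_r}(h/g)\le3K\inf_{D_r}(h/g)$. Therefore
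$$
\delta(r)=\sup_{D_r}\frac hg-\inf_{D_r}\frac hg\le\Big(1-\frac1{3K}\Big)\sup_{D_r}\frac hg\le\Big(1-\frac1{3K}\Big)(\delta(s)+2\eta).\qquad\square
$$

**Proof of Theorem 1(a).** Choose $K$ so that $K_D(r)\le K$ for arbitrarily small $r$. Fix a normalised pair, $s\le R$ and $\eta>0$. By (W), condition (4) holds for all small $r$. Thus
$$
\delta(0+)\le\Big(1-\frac1{3K}\Big)(\delta(s)+2\eta).
$$
Letting $\eta,s\to0$ gives $\delta(0+)=0$.

Hence $f/(f+g)$ has a limit at $o$ for any $f,g\in\mathcal H_+(D,R)$. The limit lies in $(0,1)$, because $K_D(r)<\infty$ for some $r\le R/4$. $\square$

For the quantitative statements, take radii $R=r_0>r_1>\cdots$ with $4r_{n+1}<r_n$ and $K_D(r_{n+1})\le K$. Put $\delta_n=\delta(r_n)$ and $\delta_{-1}=1$.

**Lemma 6.** *Fix $n\ge0$ and put $\omega_j=\omega_D(4r_{n+1},r_j)$ for $0\le j\le n$. If $\omega_n\le\frac12$, then*
$$
\delta_{n+1}\le\Big(1-\frac1{3K}\Big)\delta_n+3\max_{0\le j\le n}\omega_j\delta_{j-1}. \tag{5}
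$$

*Proof.* Take $r=r_{n+1}$ and $s=r_n$. By Lemma 5 it suffices to verify (4) with $\eta=\frac32\max_j\omega_j\delta_{j-1}$.

Let $N$ be a null set that works in (2) for all of $\omega_0,\dots,\omega_n$. Let $E=\{x\in D_{4r}\setminus N:0<\Gamma(x)<\infty\}$. Where $\Gamma=0$ we also have $F=0$, so we only need to check (4) on $E$. We may assume $E\ne\emptyset$.

For $x\in E$ define the probability measure
$$
\mu_x(dy)=\Gamma(x)^{-1}g(y)\mathbf 1_{B_s^c}(y)J(x,dy),
$$
so that $F(x)/\Gamma(x)=\int u\,d\mu_x$. Fix $z\in E$, put $p=\int u\,d\mu_z$, and let $c$ be the point of $[a,b]$ nearest to $p$.

Let $x\in E$. By (2),
$$
\mu_x(A)\mu_z(A')\le(1+\omega_j)\mu_x(A')\mu_z(A),\qquad A,A'\subset B_{r_j}^c.
$$
Take $j=n$ and let one of the two sets be $B_s^c$. This shows that $q=d\mu_x/d\mu_z$ exists and lies in $[\frac23,\frac32]$.

For general $j$, the same inequality gives $\operatorname{ess\,sup}q\le(1+\omega_j)\operatorname{ess\,inf}q$ on $B_{r_j}^c$, with respect to $\mu_z$. These sets increase with $j$. Let $q_0$ be the essential infimum of $q$ on the first of them that has positive measure. Then
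$$
|q_0-1|\le\tfrac12,\qquad|q-q_0|\le\tfrac32\omega_j\quad\mu_z\text{-a.e. on }B_{r_j}^c,\quad0\le j\le n.
$$
Partition $B_s^c$ into $S_0=B_{r_0}^c$ and $S_j=B_{r_{j-1}}\setminus B_{r_j}$ for $1\le j\le n$. On $S_j\cap\{g>0\}$ we have $|u-c|\le\delta_{j-1}$. Since $\int(q-1)\,d\mu_z=0$,
$$
\frac{F(x)}{\Gamma(x)}-p=\int(u-c)(q-1)\,d\mu_z=\int(u-c)(q-q_0)\,d\mu_z+(q_0-1)(p-c).
$$
The two terms on the right are bounded in absolute value by $\eta$ and $\frac12\operatorname{dist}(p,[a,b])$ respectively. This is (4). $\square$

**Proof of Theorem 1(b).** Here $\omega_j\le\omega_n\le\sigma^n/(18K)$ and $\delta_{j-1}\le1$. So (5) gives
$$
\delta_{n+1}\le\Big(1-\frac1{3K}\Big)\delta_n+\frac{\sigma^n}{6K}.
$$
By induction $\delta_n\le\sigma^n$. Now apply (3). $\square$

**Proof of Theorem 1(c).** Define $\lambda$ by $L(4\lambda)^\beta=1/(24K)$, and let $r_n=\lambda^nR$. Then $4\lambda\le1/24$ and $\lambda^\beta\le\sigma$, so
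$$
\omega_j\le L(4\lambda^{n+1-j})^\beta\le\frac{\sigma^{n-j}}{24K}.
$$
Suppose $\delta_j\le\sigma^j$ for $-1\le j\le n$, which holds when $n=0$. Since $\sigma\ge5/6$, inequality (5) gives
$$
\delta_{n+1}\le\Big(1-\frac1{3K}\Big)\sigma^n+\frac{\sigma^{n-1}}{8K}\le\sigma^{n+1}.
$$
Define $\gamma\in(0,\beta]$ by $\lambda^\gamma=\sigma$. By monotonicity, $\delta^*(r)\le\frac65(r/R)^\gamma$ for $r\le R$. Apply (3). $\square$

**Remark 7 (the formula for the limit).** Assume (i), (ii) and (v) of [8], and let $M_r(f)=\int_{B_r^c}f(y)\nu(o,y)m(dy)$. We show that $\ell=\lim f/g$ equals $\lim_{r\to0}M_r(f)/M_r(g)$. Replacing $g$ by $f+g$, we may assume that the pair is normalised. Set $\delta(t)=1$ for $t>R$.

Let $U=D_{2r}$ and $x\in D_r$. By [8, Theorem 2.1], $g(x)$ is comparable to $\mathbf E_x\tau_U\,M_{3r}(g)$, with a constant $C$ independent of $r$. By its definition, this constant also bounds $\nu(z,y)/\nu(o,y)$ for $z\in B_{2r}$ and $y\notin B_{3r}$.

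The function $h=f-\ell g$ satisfies $|h|\le\delta(t)g$ on $B_t$. Hence
$$
|P_U(h\mathbf 1_{B_{3r}^c})(x)|=|h(x)-P_U(h\mathbf 1_{B_{3r}})(x)|\le2\delta(3r)g(x).
$$
Apply (1) to the left side and replace $\nu(z,y)$ by $\nu(o,y)$. This gives
$$
\Big|\frac{M_{3r}(f)}{M_{3r}(g)}-\ell\Big|\le2C\delta(3r)+\sup_{z\in B_{2r},\,y\notin B_{3r}}\delta(2\varrho(o,y))\Big|\frac{\nu(z,y)}{\nu(o,y)}-1\Big|.
$$
The right side tends to zero, by $\delta(0+)=0$ for $y$ near $o$ and by (ii) for the other $y$. If the last factor is $O\big((r/\min(\varrho(o,y),R))^\beta\big)$, then Theorem 1(c) applies and the right side is $O((r/R)^\gamma)$.

## 3. Proofs of Theorem 2 and Corollary 3

Assume (S). By (S2) and $\phi(0+)=0$, the space has no isolated points. By right-continuity of paths, non-empty open sets are not null. Thus the complement of any null set accumulates at $o$.

The next lemma recovers the jump kernel from harmonic functions on unions of very small balls.

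**Lemma 8.** *To each bounded Borel function $\psi$ one can assign a null set $N(\psi)$ so that the following holds. Let $\eta>0$, and let $x_n\to o$ be distinct points of $B_r\setminus(\{o\}\cup N(\psi_1)\cup N(\psi_2))$. Then there are an open set $D\subset B_r$ containing all $x_n$, with $o\in\partial D$, and numbers $v_n>0$ such that*
$$
\big|v_n^{-1}G_D\psi_i(x_n)-\psi_i(x_n)\big|\le\eta\qquad(n\ge1,\ i=1,2).
$$

*Proof. Step 1: differentiation.* Let $\Lambda_t$ be the event that $\varepsilon^{-1}\int_t^{t+\varepsilon}\psi(X_s)\,ds\to\psi(X_t)$ as $\varepsilon\downarrow0$. Put $N(\psi)=\{x:\mathbf P_x(\Lambda_0)<1\}$. By Lebesgue's theorem, along each path $\Lambda_t$ occurs for almost every $t$. By Fubini's theorem and the Markov property,
$$
\mathbf E_x\int_0^\infty\mathbf P_{X_t}(\Lambda_0^c)\,dt=0.
$$
So $N(\psi)$ is null.

Let $x\notin N(\psi)$ and $\tau=\tau_{B(x,\varepsilon)}$. Then $\tau>0$, and by (S3) $\tau\downarrow0$ almost surely as $\varepsilon\downarrow0$. Hence $Z=\tau^{-1}\int_0^\tau(\psi(X_s)-\psi(x))\,ds$ tends to zero boundedly. The Markov property and (S3) give
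$$
\mathbf E_x\tau^2\le2(\sup_y\mathbf E_y\tau)^2\le2C_0^4(\mathbf E_x\tau)^2.
$$
By Cauchy–Schwarz, $\mathbf E_x[\tau Z]/\mathbf E_x\tau\to0$. In other words,
$$
G_{B(x,\varepsilon)}\psi(x)\big/\mathbf E_x\tau_{B(x,\varepsilon)}\longrightarrow\psi(x)\qquad(\varepsilon\downarrow0). \tag{6}
$$

*Step 2: the set.* Choose $d_n\in(0,R_0]$ so that the balls $B(x_n,2d_n)$ are disjoint subsets of $B_r\setminus\{o\}$. Fix $\theta\in(0,\frac12)$. Choose $U_n=B(x_n,\varepsilon_n)$ with $\varepsilon_n<d_n$ so small that the error in (6) at $x_n$ is at most $\theta$ for $\psi_1$ and $\psi_2$, and
$$
C_0^2\sum_n\phi(\varepsilon_n)/\phi(d_n)\le\theta.
$$
Let $D=\bigcup_nU_n$. Define $v(x)=\mathbf E_x\tau_{U_n}$ for $x\in U_n$, and $v=0$ off $D$. Put $v_n=v(x_n)$.

If $z\in U_m$ and $n\ne m$, then $U_n\subset B(z,d_n)^c$. So (S2) and (S3) give $J(v\mathbf 1_{D\setminus U_m})(z)\le\theta$. By (1),
$$
P_{U_m}v\le\theta v\quad\text{on }U_m. \tag{7}
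$$
Let $T_0=0$. If $X_{T_k}\in U_m$, let $T_{k+1}$ be the next exit time from $U_m$. If $X_{T_k}\notin D$, let $T_{k+1}=T_k$.

Then $T_k\uparrow\tau_D$ almost surely. Indeed, on the event $\lim T_k<\tau_D$, quasi-left continuity makes $X_{T_k}$ converge to a point of some $U_m$. This is impossible, because consecutive terms cannot both lie in $U_m$.

By (7) and the strong Markov property,
$$
\mathbf E_x\tau_D=\sum_{k\ge0}\mathbf E_xv(X_{T_k})\le\frac{v(x)}{1-\theta}\le(1+2\theta)v(x).
$$
Thus $|G_D\psi_i(x_n)-G_{U_n}\psi_i(x_n)|\le2\theta\|\psi_i\|_\infty v_n$. Taking $\theta$ small proves the lemma. $\square$

Fix $s\le R_0$. For Borel $A\subset B_s^c$ let $\psi_A=\mathbf 1_{B_{s/2}}J(\cdot,A)$. By (S2), $\psi_A$ is bounded, and $\psi_{B_s^c}$ is bounded away from zero on $B_{s/2}$. By (S4), $\psi_A$ is either identically zero or positive throughout $B_{s/2}$. In the latter case, for open $D\subset B_{s/2}$,
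$$
f_A:=P_D\mathbf 1_A\in\mathcal H_+(D,s),\qquad f_A=G_D\psi_A\ \text{ on }D. \tag{8}
$$

**Proof of Theorem 2(a).** Suppose that statement 2 fails for some $s$ and $A$, and let $A'=B_s^c$. Then there are distinct points $x_n\to o$ in $B_{s/2}\setminus(\{o\}\cup N(\psi_A)\cup N(\psi_{A'}))$ along which the bounded ratio $\psi_A/\psi_{A'}$ does not converge. In particular $\psi_A\not\equiv0$.

By Lemma 8 and (8), we can choose $D$ so that $f_A(x_n)/f_{A'}(x_n)$ is as close as we wish to $\psi_A(x_n)/\psi_{A'}(x_n)$, uniformly in $n$. Then $f_A/f_{A'}$ has no limit at $o$, so statement 1 fails.

Conversely, assume statement 2. By (S1) and Theorem 1(a), it suffices to check (W). Let $0\le\psi\le\chi$ vanish on $B_s$, where $s\le R_0$. For $x\in B_{s/2}$ let $\pi_x$ be the restriction of $J(x,\cdot)$ to $B_s^c$, normalised to have mass one. By (S4),
$$
C_0^{-2}\pi_o\le\pi_x\le C_0^2\pi_o.
$$
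If $\pi_o(\chi)$ is $0$ or $\infty$, the requirement in (W) is trivial. Otherwise approximate $\psi$ and $\chi$ in $L^1(\pi_o)$ by sequences of Borel simple functions. The approximation also holds in $L^1(\pi_x)$, uniformly in $x$. So $\pi_x(\psi)$ and $\pi_x(\chi)$ converge as $x\to o$, $x\ne o$, outside a countable union of null sets. The second limit is at least $C_0^{-2}\pi_o(\chi)>0$. Thus $J\psi/J\chi$ converges in the same sense, which gives (W). $\square$

**Proof of Theorem 2(b) and (c).** If $o\in\partial D$, then $\omega_D\le\omega$. So the "if" parts follow from (S1) and Theorem 1(b) and (c), with radii and constants chosen independently of $D$. The "only if" parts follow from the inequality
$$
\omega(r,s)\le\Omega(r,s),\qquad2r\le s\le R_0, \tag{9}
$$
which we now prove.

Let $\mathcal A$ be a countable algebra generating the Borel subsets of $B_s^c$, and let $N=\bigcup_{A\in\mathcal A}N(\psi_A)$. Take distinct $x,y\in B_r\setminus(N\cup\{o\})$ and $A,A'\in\mathcal A$. We claim that (2) holds with constant $\Omega(r,s)$. This is trivial if $\psi_A$ or $\psi_{A'}$ vanishes identically.

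Otherwise, extend $x_1=x$, $x_2=y$ to a sequence as in Lemma 8. For the resulting set $D$, (8) gives
$$
f_A(x)f_{A'}(y)\le(1+\Omega(r,s))f_{A'}(x)f_A(y).
$$
Divide by $v_1v_2$ and let $\eta\to0$ to obtain the claim. The monotone class theorem extends it to all Borel $A,A'\subset B_s^c$. This proves (9). $\square$

**Proof of Corollary 3.** (a) Let $4r\le s\le1$, $x,x'\in B_r$ and $y\notin B_s$. The ratio of the jump densities at $(x,y)$ and $(x',y)$ is $1+O((r/s)^\beta)$, uniformly in $o$. The constant in (S1) is also independent of $o$, by [5]. Apply Theorem 1(c).

(b) Let $\nu_s(z)=k(z)|z|^{-d-\alpha}\mathbf 1_{\{|z|\ge s/2\}}$, which is integrable. For $x\in B_{s/2}$ and $A\subset B_s^c$ we have $J(x,A)=\int_A\nu_s(y-x)\,dy$. This is continuous in $x$, because translation is continuous in $L^1$. So Theorem 2(a) applies.

Now let $k=1+\mathbf 1_{\{|z|>1\}}$ and $s<1$. Outside any null set we can pick $x\ne y$ arbitrarily close to $o$. Let $A$ be a small ball in $\{z:|z-x|>1>|z-y|\}$, and let $A'=B_3^c$. The cross-ratio in (2) is then arbitrarily close to $2$. Hence $\omega(r,s)\ge1$ for all $r<s$. So (ii) fails, and (9) rules out uniform convergence.

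(c) Let $o=0$ and $A=\{y_1>0\}\setminus B_s$. As $x\to0$, the ratio $J(x,A)/J(x,B_s^c)$ tends to $2/3$ in $\{x_1>0\}$ and to $1/3$ in $\{x_1<0\}$. Non-empty open sets are not null, so statement 2 of Theorem 2(a) fails. $\square$

## 4. Proof of Theorem 4

Take $o=0$. The Lévy density is $\nu(z)=\mathsf a|z|^{-d-\alpha}$, where
$$
\mathsf a=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)}.
$$
Both $\mathsf a$ and $\sin(\pi\alpha/2)$ are comparable to $\alpha(2-\alpha)$, with constants depending only on $d$. In Steps 1 and 2, the constants $C$ and $L$ depend only on $d$.

For a given $r$, put
$$
\nu_r(y)=\mathsf a(|y|+2r)^{-d-\alpha},\qquad M(h)=\int_{B_{3r}^c}h\,\nu_r\,dy,\qquad U=D_{2r}.
$$
There is $L\ge1$ such that
$$
\nu_r(y)\le\nu(y-z)\le(1+Lr/|y|)\,\nu_r(y),\qquad|z|<2r,\ |y|\ge3r. \tag{10}
$$
For any linear combination $h$ of functions in $\mathcal H(D,4r)$, formula (1) gives
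$$
h=P_U(h\mathbf 1_{B_{3r}})+G_UJ(h\mathbf 1_{B_{3r}^c})\quad\text{on }U. \tag{11}
$$

**Step 1: factorisation.** We show that there is $\kappa=\kappa_d(2-\alpha)\le1$, with $\kappa_d>0$, such that
$$
\mathbf E_x\tau_U\,M(g)\le g(x)\le\kappa^{-1}\mathbf E_x\tau_U\,M(g),\qquad g\in\mathcal H(D,4r),\ x\in D_r. \tag{12}
$$
We follow the argument of [1, 3], keeping track of $\alpha$. The lower bound follows from (10) and (11). For the upper bound, scale so that $r=1$.

Let $z\in B_3$ and $t\in[\frac72,4]$. Since $g$ vanishes on $B_t\setminus D$, we have $g(z)=P_{D_t}g(z)\le P_{B_t}g(z)$. By M. Riesz's formula, the kernel of $P_{B_t}$ at $|y|>t$ is
$$
\frac{\Gamma(d/2)\sin(\pi\alpha/2)}{\pi^{1+d/2}}\Big(\frac{t^2-|z|^2}{|y|^2-t^2}\Big)^{\alpha/2}|y-z|^{-d}\le C\mathsf a\,|y|^{-d-\alpha/2}(|y|-t)^{-\alpha/2}.
$$
Considering $|y|\le8$ and $|y|>8$ separately, we find
$$
\int_{7/2}^4\mathbf 1_{\{t<|y|\}}(|y|-t)^{-\alpha/2}dt\le\frac{C|y|^{-\alpha/2}}{2-\alpha}.
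$$
Averaging over $t$ therefore gives $\sup_{B_3}g\le CM(g)/(2-\alpha)$.

Fix $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. Then $\|(-\Delta)^{\alpha/2}\varphi\|_\infty\le\int(1+|\xi|^2)|\hat\varphi(\xi)|\,d\xi\le C$. For $x\in D_1$, Dynkin's formula gives
$$
\mathbf P_x(X_{\tau_U}\notin B_2)\le1-\mathbf E_x\varphi(X_{\tau_U})\le C\,\mathbf E_x\tau_U.
$$
Since $g(X_{\tau_U})=0$ when $X_{\tau_U}\in B_2$, the first term of (11) for $g$ is at most $C\,\mathbf E_x\tau_UM(g)/(2-\alpha)$. By (10), the second is at most $(1+L)\mathbf E_x\tau_UM(g)$. This proves (12). In particular $K_D(r)\le\kappa^{-2}$.

**Step 2: iteration.** We use nested intervals with control of the tails, as in [11]. Let $(f,g)$ be a normalised pair. Put $r_n=4^{-n}R$, and in this step let $\sigma=1-\kappa/(4L)\ge\frac34$. We construct nested intervals $[a_n,b_n]$ of length $\sigma^n$ such that
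$$
a_ng\le f\le b_ng\quad\text{on }B_{r_n}.
$$
Start with $[a_0,b_0]=[0,1]$. For this interval the inequalities hold on all of $\mathbb R^d$.

Given the intervals up to index $n$, let $r=r_{n+1}$. The functions $f-a_ng$ and $b_ng-f$ add up to $\sigma^ng$. So one of them, call it $h$, satisfies $M(h)\ge\frac12\sigma^nM(g)$.

We have $h\ge0$ on $B_{4r}$. If $4^kr\le|y|<4^{k+1}r$ with $k\ge1$, the interval with index $\max(n-k,0)$ gives $h^-(y)\le(\sigma^{n-k}-\sigma^n)g(y)$. Moreover,
$$
4^{-k}(\sigma^{-k}-1)\le2^{-k}k(1-\sigma)\le\tfrac12(1-\sigma).
$$
Hence $h^-(y)\,r/|y|\le\frac12(1-\sigma)\sigma^ng(y)$ on $B_{3r}^c$. By (10), for $z\in B_{2r}$,
$$
J(h\mathbf 1_{B_{3r}^c})(z)\ge M(h)-\tfrac12L(1-\sigma)\sigma^nM(g)\ge\tfrac14\sigma^nM(g).
$$
The first term in (11) is non-negative. So (12) gives, for $x\in D_r$,
$$
h(x)\ge\tfrac14\sigma^n\,\mathbf E_x\tau_U\,M(g)\ge\tfrac14\kappa\sigma^ng(x)\ge(1-\sigma)\sigma^ng(x).
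$$
We may therefore move the corresponding endpoint of $[a_n,b_n]$ inwards by $(1-\sigma)\sigma^n$. This defines $[a_{n+1},b_{n+1}]$.

It follows that $\delta^*(r)\le2(r/R)^\gamma$, where $\gamma=(1-\sigma)/\log4=c_d(2-\alpha)$. Together with (3) and $K_D(r)\le\kappa^{-2}$, this proves the estimate.

**Step 3: sharpness.** Take $D=B_1$, $g=1$ and $f=P_{B_1}\mathbf 1_{\{y_1>0\}}$. Riesz's formula gives $\partial_1f(0)>0$. So no exponent greater than $1$ is possible.

Now let $\alpha>1$. Let $Y$ be the first coordinate of $X$, and take $D=\{0<|x_1|<1\}$. Put
$$
f(x)=\mathbf E_x[Y_{\tau_D}^+],\qquad g(x)=\mathbf P_x(|Y_{\tau_D}|\ge1).
$$
The function $f$ is finite by (1), because $\alpha>1$. Both functions belong to $\mathcal H_+(D,1)$. By symmetry and optional stopping, $g(-x)=g(x)$ and $f(x)-f(-x)=\mathbf E_xY_{\tau_D}=x_1$.

The process $|Y_t|^{\alpha-1}$, stopped when $Y$ hits zero, is a non-negative martingale [12]. Hence $g(x)\le|x_1|^{\alpha-1}$, and
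$$
\frac fg(te_1)-\frac fg(-te_1)\ge t^{2-\alpha},\qquad0<t<1.
$$
By (12), $f/g$ is bounded on $D_{1/4}$. Therefore $\Omega_D(2t,1)\ge ct^{2-\alpha}$ for small $t$, with $c>0$. So no exponent greater than $2-\alpha$ is possible. $\square$

## References

1. K. Bogdan, *The boundary Harnack principle for the fractional Laplacian*, Studia Math. 123 (1997).
2. K. Bogdan, *Representation of α-harmonic functions in Lipschitz domains*, Hiroshima Math. J. 29 (1999).
3. K. Bogdan, T. Kulczycki, M. Kwaśnicki, *Estimates and structure of α-harmonic functions*, Probab. Theory Related Fields 140 (2008).
4. K. Bogdan, T. Kumagai, M. Kwaśnicki, *Boundary Harnack inequality for Markov processes with jumps*, Trans. Amer. Math. Soc. 367 (2015).
5. S. Cao, Z.-Q. Chen, *Uniform boundary Harnack principle for non-local operators on metric measure spaces*, arXiv:2410.20719.
6. Z.-Q. Chen, T. Kumagai, *Heat kernel estimates for stable-like processes on d-sets*, Stochastic Process. Appl. 108 (2003).
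7. D. De Silva, O. Savin, *A short proof of Boundary Harnack Inequality*, arXiv:1909.00062.
8. T. Juszczyszyn, M. Kwaśnicki, *Martin kernels for Markov processes with jumps*, arXiv:1509.05677.
9. P. Kim, R. Song, Z. Vondraček, *Accessibility, Martin boundary and minimal thinness for Feller processes in metric measure spaces*, arXiv:1510.04571.
10. P. Kim, R. Song, Z. Vondraček, *Martin boundary of unbounded sets for purely discontinuous Feller processes*, arXiv:1510.04574.
11. X. Ros-Oton, J. Serra, *The boundary Harnack principle for nonlocal elliptic operators in non-divergence form*, arXiv:1610.05666.
12. K. Yano, *Excursions away from a regular point for one-dimensional symmetric Lévy processes without Gaussian part*, Potential Anal. 32 (2010).
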